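\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\wh}{\widehat}

\title{Brooks' theorem for circular coloring of signed graphs\\ of every maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-coloring of a signed graph places the vertices on a circle of circumference $r$ so that negative edges have length at least $1$ and positive edges have length at most $r/2-1$. The least such $r$ is the circular chromatic number $\chi_c$. For even maximum degree $\Delta$, the analogue of Brooks' theorem is due to M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera. Naserasr and Zhou proved that $\chi_c\le\frac{10}{3}$ when $\Delta=3$, unless a component is $(K_4,-)$, and asked for the best bound for each odd $\Delta$.

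We answer this question completely by listing, for every $\Delta\ge3$, the minimal signed simple graphs of maximum degree at most $\Delta$ with $\chi_c>\Delta$. There are seven for $\Delta=3$, two for $\Delta=5$, and only $(K_{\Delta+1},-)$ in all other cases. In particular, every $2$-connected signed subcubic graph on more than ten vertices is circular $3$-colorable, and the only values above $3$ taken by $\chi_c$ on signed subcubic graphs are $\frac{16}{5}$, $\frac{10}{3}$ and $4$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{signed graph} $\wh G=(G,\sigma)$ consists of a graph $G$ and a \emph{signature} $\sigma:E(G)\to\{+,-\}$. We write $(G,-)$ when every edge is negative. A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A signed graph without negative cycles is \emph{balanced}.

To \emph{switch} a set $X$ of vertices is to change the sign of every edge with exactly one end in $X$. Signatures related in this way are \emph{equivalent}. We write $\wh G\cong\wh H$ if the two signed graphs are isomorphic after a switching, and we say that $\wh G$ \emph{contains} $\wh H$ if this holds for some subgraph of $\wh G$.

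Circular coloring of signed graphs was introduced by Naserasr, Wang and Zhu \cite{NWZ21} as a refinement of Zaslavsky's $0$-free coloring \cite{Z82}. We use the sign convention of \cite{NZ25}, under which circular colorings of $(G,-)$ are the usual circular colorings of $G$.

\begin{definition}
For a real number $r\ge2$, a \emph{circular $r$-coloring} of $\wh G$ is a map $f:V(G)\to\mathbb{R}/r\Z$ under which the ends of each negative edge are at distance at least $1$, and the ends of each positive edge are at distance at most $r/2-1$. The \emph{circular chromatic number} $\chi_c(\wh G)$ is the infimum of the values $r$ for which such a map exists.
\end{definition}

Switching a vertex and adding $r/2$ to its color preserves these conditions, so $\chi_c$ is invariant under switching. For integers $p\ge2q>0$ with $p$ even, a \emph{$(p,q)$-coloring} is a map to $\Z_p$ with cyclic distance at least $q$ on negative edges and at most $p/2-q$ on positive edges. It exists if and only if $\chi_c(\wh G)\le p/q$ \cite{NWZ21}.

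\subsection{Brooks type theorems}

By Brooks' theorem \cite{B41}, for $\Delta\ge3$ the only obstruction to $\Delta$-coloring a graph of maximum degree at most $\Delta$ is $K_{\Delta+1}$. For even $\Delta$, a theorem of M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera gives the same statement for signed graphs.

\begin{theorem}[\cite{MRS16}]\label{thm:even}
Let $\Delta\ge4$ be even. Every connected signed graph $\wh G\not\cong(K_{\Delta+1},-)$ of maximum degree at most $\Delta$ satisfies $\chi_c(\wh G)\le\Delta$.
\end{theorem}

The parity matters. For even $\Delta$ we look for a $(\Delta,1)$-coloring, in which a colored neighbor excludes one color out of $\Delta$. For odd $\Delta$ we look for a $(2\Delta,2)$-coloring, in which a neighbor excludes three colors out of $2\Delta$. About two thirds of the neighbors of a vertex can then exclude all its colors, so the greedy argument behind Brooks' theorem is not available. Naserasr and Zhou posed the problem of finding the best bound for each odd $\Delta$, and treated the first case.

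\begin{theorem}[\cite{NZ25}]\label{thm:NZ}
Every connected signed graph $\wh G\not\cong(K_4,-)$ of maximum degree at most $3$ satisfies $\chi_c(\wh G)\le\frac{10}{3}$.
\end{theorem}

We show that the bound $\Delta$ holds for every $\Delta\ge3$, apart from complete graphs and a few sporadic signed graphs, drawn in Figure~\ref{fig:exceptions}. To \emph{attach a triangle at} $(x_1,x_2,x_3)$ is to add three new vertices $v_1,v_2,v_3$, pairwise joined by negative edges, together with the positive edges $v_ix_i$. The vertices $x_i$ need not be distinct. For example, attaching a triangle at $(x,x,x)$ gives a switching of $(K_4,-)$.

\begin{itemize}
\item $\wh T$ is obtained from a positive edge $xy$ by attaching a triangle at $(x,x,y)$.
\item The prism $\wh Y$ is obtained by attaching a triangle at the three vertices of an all-positive triangle.
\item $\wh N_1$ and $\wh N_2$ both have two all-negative triangles $a_1a_2a_3$ and $b_1b_2b_3$, a negative edge $a_3b_3$ and a positive edge $xy$. In addition, $\wh N_1$ has the positive edges $xa_1,xa_2,yb_1,yb_2$, and $\wh N_2$ has the positive edges $xa_1,xb_1,ya_2,yb_2$.
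\item The cube $\wh Q$ and the Petersen graph $\wh P$ both have a hexagon $z_0z_1\cdots z_5$, and their only negative edges are $z_1z_2$, $z_3z_4$ and $z_5z_0$. In $\wh Q$, one further vertex is adjacent to $z_0,z_2,z_4$ and another to $z_1,z_3,z_5$. In $\wh P$, for $i=0,1,2$ a vertex $w_i$ is adjacent to $z_{2i}$ and $z_{2i+3}$ (indices modulo $6$), and a last vertex $t$ is adjacent to $w_0,w_1,w_2$.
\item $\wh K_6$ is the signed $K_6$ whose negative edges form a $5$-cycle.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
 v/.style={circle,draw,fill=white,inner sep=1.4pt},
 ng/.style={red,thick}, ps/.style={blue,thick,densely dashed}]
\begin{scope}
 \node[v](x) at (-0.9,0.3){}; \node[v](y) at (0,-1){};
 \node[v](v1) at (0,1){}; \node[v](v2) at (0,-0.2){}; \node[v](v3) at (0.9,0.3){};
 \draw[ng](v1)--(v2)--(v3)--(v1);
 \draw[ps](v1)--(x)--(v2) (x)--(y)--(v3);
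 \node at (0,-1.5){$\wh T$};
\end{scope}
\begin{scope}[xshift=3.4cm]
 \foreach \i in {0,1,2}{
  \node[v](i\i) at ({90+120*\i}:0.45){}; \node[v](o\i) at ({90+120*\i}:1.15){};
  \draw[ps](i\i)--(o\i);}
 \draw[ng](i0)--(i1)--(i2)--(i0); \draw[ps](o0)--(o1)--(o2)--(o0);
 \node at (0,-1.5){$\wh Y$};
\end{scope}
\foreach \n/\sh/\aa/\bb in {1/6.8/a2/b1, 2/10.2/b1/a2}{
\begin{scope}[xshift=\sh cm]
 \node[v](x) at (-0.5,-1){}; \node[v](y) at (0.5,-1){};
 \node[v](a1) at (-1.1,0){}; \node[v](a2) at (-0.3,0){}; \node[v](a3) at (-0.7,0.9){};
 \node[v](b1) at (0.3,0){}; \node[v](b2) at (1.1,0){}; \node[v](b3) at (0.7,0.9){};
 \draw[ng](a3)--(a1)--(a2)--(a3)--(b3)--(b1)--(b2)--(b3);
 \draw[ps](a1)--(x)--(y)--(b2) (x)--(\aa) (y)--(\bb);
 \node at (0,-1.5){$\wh N_{\n}$};
\end{scope}}
\begin{scope}[xshift=1.7cm,yshift=-3.2cm]
 \foreach \i in {0,...,5}{\node[v](z\i) at ({60*\i}:1.05){};}
 \node[v](a) at (0.3,0){}; \node[v](b) at (-0.3,0){};
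 \draw[ng](z1)--(z2) (z3)--(z4) (z5)--(z0);
 \draw[ps](z0)--(z1) (z2)--(z3) (z4)--(z5)
  (a)--(z0) (a)--(z2) (a)--(z4) (b)--(z1) (b)--(z3) (b)--(z5);
 \node at (0,-1.5){$\wh Q$};
\end{scope}
\begin{scope}[xshift=5.1cm,yshift=-3.2cm]
 \foreach \i in {0,...,8}{\node[v](p\i) at ({90+40*\i}:1.05){};}
 \node[v](t) at (0,0){};
 \draw[ps](p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p0)
  (t)--(p0) (t)--(p3) (t)--(p6);
 \draw[ng](p1)--(p5) (p2)--(p7) (p4)--(p8);
 \node at (0,-1.5){$\wh P$};
\end{scope}
\begin{scope}[xshift=8.5cm,yshift=-3.2cm]
 \node[v](w) at (0,0){};
 \foreach \i in {0,...,4}{\node[v](k\i) at ({90+72*\i}:1.05){}; \draw[ps](w)--(k\i);}
 \draw[ng](k0)--(k1)--(k2)--(k3)--(k4)--(k0);
 \draw[ps](k0)--(k2)--(k4)--(k1)--(k3)--(k0);
 \node at (0,-1.5){$\wh K_6$};
\end{scope}
\end{tikzpicture}
\caption{The sporadic obstructions. Negative edges are red and solid, positive edges blue and dashed.}
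\label{fig:exceptions}
\end{figure}

Set
\[
\F_3=\{(K_4,-),\wh T,\wh Y,\wh N_1,\wh N_2,\wh Q,\wh P\},\qquad \F_5=\{(K_6,-),\wh K_6\},
\]
and $\F_\Delta=\{(K_{\Delta+1},-)\}$ for $\Delta=4$ and for $\Delta\ge6$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$. A signed graph $\wh G$ of maximum degree at most $\Delta$ satisfies $\chi_c(\wh G)\le\Delta$ if and only if it contains no member of $\F_\Delta$.
\end{theorem}

The bound is attained by every such signed graph that contains $(K_\Delta,-)$. Thus the answer to the problem of Naserasr and Zhou is $\Delta$ for every odd $\Delta\ge7$. For $\Delta=5$ it is $5$ once the single signed graph $\wh K_6$, which has $\chi_c=6$, is set aside.

\subsection{Critical signed graphs}

A signed graph is \emph{$r$-critical} if it has no circular $r$-coloring while all its proper subgraphs have one. Colorings can be rotated, so the circular chromatic number of a signed graph is the largest circular chromatic number of its blocks. In particular, critical signed graphs are $2$-connected.

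Beaudou, Haxell, Nurse, Sen and Wang \cite{BHNSW24} proved that a $3$-critical signed graph on $n$ vertices has at least $\frac{3n-1}{2}$ edges. They showed that $\wh T$ and $\wh P$ have no circular $3$-coloring, and that infinitely many $3$-critical signed graphs have average degree exactly $3$. Density alone therefore does not decide the cubic case. The case $\Delta=3$ of Theorem~\ref{thm:main} says that exactly seven $3$-critical signed graphs are subcubic. It gives the following strengthening of Theorem~\ref{thm:NZ}, with an independent proof.

\begin{corollary}\label{cor:spectrum}
Let $\wh G$ be a signed subcubic graph. If no block of $\wh G$ belongs to $\F_3$, then $\chi_c(\wh G)\le3$. Otherwise $\chi_c(\wh G)\in\{\frac{16}{5},\frac{10}{3},4\}$.
\end{corollary}

\begin{proof}
Each member of $\F_3$ has at most one vertex of degree less than $3$. So a $2$-connected signed subcubic graph containing such a member is equal to it. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:values} below to the blocks.
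\end{proof}

Our proofs start from an equivalent signature with as few negative edges as possible. If $\Delta=2k+1$, the negative edges then form a graph of maximum degree at most $k$. We color this graph inside less than half of the circle, where a positive edge is violated only if its ends get the two extreme colors. For $k\ge2$, Brooks' theorem shows that extreme colors are needed only in complete components and odd cycles, and minimality leaves few positive edges between these components.

This choice of signature is the signed form of Lov\'asz's partition argument \cite{L66}. For subcubic graphs, the number of negative edges in such a signature is studied in \cite{CLW25}. The proof of Lemma~\ref{lem:nodefect} adapts the vertex shuffling idea of Catlin \cite{C78} and Mozhan \cite{M83}; see \cite{CR15} for an account of that method. The replacement of a negative triangle by an edge in Section~\ref{sec:triangles} was used in \cite{NZ25} for $r=\frac{10}{3}$.

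\section{Circular colorings and minimum signatures}

We first compute the circular chromatic numbers of the sporadic obstructions. As $\chi_c(K_{\Delta+1},-)=\Delta+1$, this proves the ``only if'' part of Theorem~\ref{thm:main}. The lower bounds for $\wh K_6$ and $\wh P$ are special cases of a theorem of Naserasr, Pujol and Wang on the projective plane \cite{NPW26}; we include the short verification.

\begin{lemma}\label{lem:values}
The circular chromatic number is $\frac{10}{3}$ for $\wh T$, $\wh Y$ and $\wh P$, it is $\frac{16}{5}$ for $\wh N_1$, $\wh N_2$ and $\wh Q$, and it is $6$ for $\wh K_6$.
\end{lemma}

\begin{proof}
The greedy algorithm gives a $(6,1)$-coloring of $\wh K_6$. The other upper bounds come from the following colorings.
\begin{itemize}
\item $(10,3)$-colorings of $\wh T$ and $\wh Y$: give $(x_1,x_2,x_3)$ the colors $(0,0,2)$ and $(v_1,v_2,v_3)$ the colors $(8,1,4)$.
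\item A $(10,3)$-coloring of $\wh P$: $(z_0,\dots,z_5)=(0,8,1,0,6,4)$, $(w_0,w_1,w_2)=(0,2,8)$ and $t=0$.
\item $(16,5)$-colorings of $\wh N_1$ and $\wh N_2$: $(x,y)=(0,3)$, $(a_1,a_2,a_3)=(13,2,7)$ and $(b_1,b_2,b_3)=(1,6,12)$.
\item A $(16,5)$-coloring of $\wh Q$: $(z_0,\dots,z_5)=(3,2,13,12,1,14)$, with $0$ on the third neighbor of $z_0$ and $15$ on the third neighbor of $z_1$.
\end{itemize}
For the lower bounds, let $f$ be a circular $r$-coloring and put $\lambda=r/2-1$.

Suppose that $r<\frac{10}{3}$. As $3\lambda<r$, the colors of a positive edge or of an all-positive triangle lie in an arc of length $\lambda$. The colors of their positive neighbors thus lie in an arc of length $3\lambda<2$, say $[0,3\lambda]$. This arc cannot hold an all-negative triangle, which settles $\wh T$ and $\wh Y$. In $\wh N_1$ and $\wh N_2$ it holds $a_1,a_2,b_1,b_2$, so both $a_3$ and $b_3$ lie in $[2,r+3\lambda-2]$. The edge $a_3b_3$ gives $r+3\lambda-4\ge1$, that is, $r\ge\frac{16}{5}$.

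All six faces of $\wh Q$ are negative. Two vertices meeting all faces are antipodal, and deleting them leaves a negative hexagon. So balanced induced subgraphs of $\wh Q$ have at most five vertices. For each $\theta$, the vertices colored in $[\theta,\theta+1)\cup[\theta+\frac r2,\theta+\frac r2+1)$ induce a balanced subgraph, since no negative edge is left after switching those in the second arc. Averaging over $\theta$ gives $16/r\le5$.

For an edge $uv$, let $\delta(u,v)\in[-\lambda,\lambda]$ be congruent modulo $r$ to $f(v)-f(u)$ if $uv$ is positive, and to $f(v)-f(u)+r/2$ if $uv$ is negative. Then $\delta(v,u)=-\delta(u,v)$. The sum of $\delta$ along a negative cycle is nonzero. The sum along a positive cycle of length $\ell$ is a multiple of $r$, so it is zero when $\ell\lambda<r$.

In $\wh K_6$, let $v_0\cdots v_4$ be the cycle of negative edges and $w$ the last vertex. If $r<6$, the positive triangles $wv_iv_{i+2}$ give $\sum_i\delta(v_i,v_{i+2})=0$. The positive triangles $v_iv_{i+1}v_{i+2}$ then give $\sum_i\delta(v_i,v_{i+1})=0$, a contradiction.

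In $\wh P$, put $\alpha=\sum_i\delta(z_{2i},z_{2i+1})$, $\beta=\sum_i\delta(z_{2i+1},z_{2i+2})$ and $\gamma=\sum_i(\delta(z_{2i},w_i)+\delta(w_i,z_{2i+3}))$. If $r<\frac{10}{3}$, the positive cycles $tw_iz_{2i+3}z_{2i+2}w_{i+1}$ give $\gamma=\alpha$, and the positive cycles $z_{2i}w_iz_{2i+3}z_{2i+4}z_{2i+5}$ give $\gamma+\alpha+2\beta=0$. Hence $\alpha+\beta=0$, although the hexagon is negative.
\end{proof}

In a $(6,2)$-coloring, the ends of a positive edge are at distance at most $1$, and the ends of a negative edge are at distance at least $2$. The next lemma extends such colorings to negative triangles.

\begin{lemma}\label{lem:triangle}
Let $c_1,c_2,c_3\in\Z_6$, two of which are at distance at least $2$. Then the all-negative triangle $v_1v_2v_3$ has a $(6,2)$-coloring in which each $v_i$ is within distance $1$ of $c_i$.
\end{lemma}

\begin{proof}
By symmetry, let $c_1=0$ and $c_2\in\{2,3\}$. If $c_2=2$, one of $(5,3,1)$, $(5,1,3)$, $(1,3,5)$ works. If $c_2=3$, one of $(5,3,1)$, $(0,4,2)$, $(0,2,4)$ works.
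\end{proof}

\subsection{Minimum signatures}

For $X\subseteq V(G)$, let $s(X)$ be the number of positive edges leaving $X$ minus the number of negative edges leaving $X$. Switching $X$ changes the number of negative edges by $s(X)$. A signature is \emph{minimum} if no equivalent signature has fewer negative edges, that is, if $s(X)\ge0$ for all $X$.

Let $\sigma$ be minimum. Let $X_1,\dots,X_n$ be disjoint sets such that no negative edge, and at least $p$ positive edges, join two different sets $X_i$. Then
\begin{equation}\label{eq:glue}
0\le s(X_1\cup\dots\cup X_n)\le s(X_1)+\dots+s(X_n)-2p.
\end{equation}

If $G$ has maximum degree at most $2k+1$, then each vertex is incident with at most $k$ negative edges. We call it \emph{full} if it is incident with exactly $k$. A full vertex $v$ has $s(\{v\})=d(v)-2k\le1$. We write $N^+(v)$ for the set of \emph{positive neighbors} of $v$, those joined to $v$ by a positive edge.

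\begin{lemma}\label{lem:full}
Let $G$ have maximum degree at most $2k+1$, let $\sigma$ be minimum, and let $u$ be full.
\begin{itemize}
\item[(a)] If $v\in N^+(u)$ is full, then $d(u)=d(v)=2k+1$ and $s(\{u,v\})=0$.
\item[(b)] Any two full vertices $v,w\in N^+(u)$ are joined by a negative edge.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:glue} to $\{u\}$ and $\{v\}$. If (b) fails, then \eqref{eq:glue} applied to $\{u\},\{v\},\{w\}$ gives $0\le3-4$.
\end{proof}

\section{Signed subcubic graphs}

In this section we prove Theorem~\ref{thm:main} for $\Delta=3$. A coloring will mean a $(6,2)$-coloring.

\subsection{Signed graphs without negative triangles}

\begin{lemma}\label{lem:trianglefree}
Let $\wh G$ be a connected signed subcubic graph with no negative triangle. If $\wh G\not\cong\wh Q$ and $\wh G\not\cong\wh P$, then $\wh G$ has a coloring.
\end{lemma}

\begin{proof}
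Take a minimum signature and let $k=1$. The negative edges form a matching. Let $W$ be the set of their ends, which are the full vertices, and let $U=V(G)\setminus W$. Every edge meeting $U$ is positive. We have $s(\{v\})\le1$ for $v\in W$ and $s(\{v\})\le3$ for $v\in U$.

As there is no negative triangle, Lemma~\ref{lem:full}(b) shows that each vertex of $W$ has at most one positive neighbor in $W$. So the components of $\wh G[W]$ are paths and cycles with alternating signs. We would like to use the color $0$ on $U$ and the colors $\pm1$ on $W$, changing sign exactly across the negative edges. This works except on components that are negative cycles, which we call \emph{rings}.

Write a ring as $R=z_0z_1\cdots z_{2m-1}$, where $m\ge3$ is odd and the negative edges are $z_{2i+1}z_{2i+2}$. Put $E_i=\{z_{2i},z_{2i+1}\}$ for $i\in\Z_m$. By Lemma~\ref{lem:full}(a), $s(E_i)=0$ and each vertex of $R$ has a third neighbor. It lies in $U$, and we call it an \emph{outer neighbor} of $R$.

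\begin{claim}\label{clm:types}
Every ring $R$ is of one of the following two types.
\begin{itemize}
\item[(I)] Some outer neighbor has exactly one neighbor on $R$, or has exactly two and they are at distance $2$ along $R$.
\item[(II)] There are vertices $w_0,\dots,w_{m-1}\in U$ with $N(w_i)\cap V(R)=\{z_{2i},z_{2i+3}\}$.
\end{itemize}
\end{claim}

\noindent\emph{Proof of the claim.}
Let $w$ be an outer neighbor. By \eqref{eq:glue} for $\{w\}$ and $E_i$, it has at most one neighbor in $E_i$. If it has neighbors in two sets $E_i$ and $E_j$, then \eqref{eq:glue} for $\{w\},E_i,E_j$ forces a negative edge between them, so $j=i\pm1$. No two neighbors of $w$ are joined by a negative edge, so no two are consecutive on $R$.

Suppose that (I) fails. If some $w$ has three neighbors on $R$, then $m=3$ and these are alternate vertices of $R$. The other three vertices are pairwise at distance $2$ along $R$. As (I) fails, they also have a common outer neighbor, and $\wh G\cong\wh Q$, a contradiction. Hence each outer neighbor has exactly two neighbors on $R$. They lie in consecutive sets $E_i,E_{i+1}$ and are at distance more than $2$ along $R$, so they are $z_{2i}$ and $z_{2i+3}$. This is (II).
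\medskip

We associate with each ring a \emph{core} $K$ and a \emph{root} $\rho\notin K$ that has a neighbor in $K$. For type (I), let $K=V(R)$ and let $\rho$ be an outer neighbor as in (I).

For type (II), let $K=V(R)\cup\{w_0,\dots,w_{m-1}\}$. Applying \eqref{eq:glue} to $\{w_i\}$, $E_i$ and $\{z_{2i+3}\}$ shows that $d(w_i)=3$ and that the union of these three sets has $s=0$. Let $t_i$ be the third neighbor of $w_i$. Since $m$ is odd, some $t_i$ lies outside $K$. If $t_{i+1}=t_i$ for each such $i$, then all the $t_i$ coincide, so $m=3$ and $\wh G\cong\wh P$. We may therefore shift the indices so that $t_1\notin K$ and $t_1\ne t_2$. Let $\rho=t_1$.

For both types, no negative edge leaves $K$, and every $x\in K$ lies in a set $X(x)\subseteq K$ with $s(X(x))=0$.

\begin{claim}\label{clm:apart}
The cores are pairwise disjoint, and the following hold for each core $K$.
\begin{itemize}
\item[(a)] A vertex $y\notin K$ with a neighbor in $K$ belongs to $U$, lies in no core, and has no neighbor in another core.
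\item[(b)] The root $\rho$ of $K$ has at most one neighbor outside $K$ that belongs to $W$ or is a root.
\end{itemize}
\end{claim}

\noindent\emph{Proof of the claim.}
If $w\in U$ had neighbors on two rings, then $\{w\}$ and one set $E_i$ from each ring would violate \eqref{eq:glue}. So the cores are disjoint.

For (a), let $x\in K$ be adjacent to $y$. If $y$ lies in another core, then $X(x),X(y)$ violate \eqref{eq:glue}. If $y\in W$, then $X(x),\{y\}$ do. If $y$ has a neighbor $x'$ in another core, then $X(x),\{y\},X(x')$ do. In particular, distinct cores have distinct roots.

For each root $y$, put $Y(y)=\{y\}\cup X(x)$, where $x$ is a neighbor of $y$ in its core. For $y\in W$, put $Y(y)=\{y\}$. In both cases $s(Y(y))\le1$. Suppose that two neighbors $y_1,y_2$ of $\rho$ contradict (b). By (a), the sets $Y(\rho),Y(y_1),Y(y_2)$ are disjoint. A negative edge between two of them could only be $y_1y_2$, and it would make $\rho y_1y_2$ a negative triangle. So \eqref{eq:glue} gives $0\le3-4$, a contradiction.
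\medskip

We now color each core together with its root, starting with $f(\rho)=1$.

\emph{Type (I).} By the symmetries of $R$, assume that $z_1\in N(\rho)\cap V(R)\subseteq\{z_1,z_3\}$. Put $f(z_1)=2$ and $f(z_2)=0$. Color the path $z_3z_4\cdots z_{2m-1}z_0$ with $\pm1$, starting with $f(z_3)=1$. This path has $m-1$ negative edges, so $f(z_0)=1$.

\emph{Type (II).} Give $z_0,\dots,z_5$ the colors $-1,-1,1,0,4,3$, and give both vertices of $E_i$ the color $(-1)^i$ for $3\le i\le m-1$. Put $f(w_1)=2$, $f(w_2)=-1$, and $f(w_i)=0$ for all other $i$. Recall that $\rho$ is the third neighbor of $w_1$ and is not adjacent to $w_2$.

In both cases all edges inside $K\cup\{\rho\}$ are satisfied, and each vertex of this set with a neighbor outside it has a color in $\{-1,0,1\}$. Color the balanced components of $\wh G[W]$ with $\pm1$, and give all remaining vertices the color $0$.

By Claim~\ref{clm:apart}(a), every neighbor of a core outside that core is its root or has color $0$. So a violated edge must be a positive edge that joins a root to another root or to a balanced component of $\wh G[W]$. By Claim~\ref{clm:apart}(b), each root is on at most one edge of this kind. If such an edge is violated, its ends have colors $1$ and $-1$. Choose a root $\rho$ among its ends, and multiply all colors on $\rho$ and on its core by $-1$. This repairs the edge and violates no other.
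\end{proof}

\subsection{Negative triangles}\label{sec:triangles}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta=3$]
Let $\wh G$ be a signed subcubic graph that contains no member of $\F_3$ and has no coloring, with $|V(G)|+|E(G)|$ minimum. It is $3$-critical and hence $2$-connected. By Lemma~\ref{lem:trianglefree} it has a negative triangle, on $L=\{v_1,v_2,v_3\}$ say. Switch so that its three edges are negative.

Call an edge $v_ix_i$ with $x_i\notin L$ a \emph{leg}. Given a coloring $f$ of $\wh G-L$, put $c_i=f(x_i)$ if this leg is positive and $c_i=f(x_i)+3$ if it is negative. The leg is satisfied exactly when the color of $v_i$ is within distance $1$ of $c_i$. If $v_i$ had no leg, we could choose $c_i$ freely. Since $\wh G-L$ has a coloring, Lemma~\ref{lem:triangle} shows that all three legs exist and that
\begin{equation}\label{eq:close}
\text{for every coloring of $\wh G-L$, the values $c_1,c_2,c_3$ are pairwise within distance $1$.}
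\end{equation}

Thus legs with a common end have the same sign, and we may switch so that all legs are positive. By \eqref{eq:close}, every edge $x_ix_j$ is then positive. If $\{x_1,x_2,x_3\}$ were a clique, $\wh G$ would contain $(K_4,-)$, $\wh T$ or $\wh Y$. So assume that $x_1$ and $x_2$ are distinct and nonadjacent.

Whenever $x_i$ and $x_j$ are distinct and nonadjacent, let $\wh G_{ij}$ be obtained from $\wh G-L$ by adding a negative edge $x_ix_j$. It is simple and subcubic, and by \eqref{eq:close} it has no coloring. By minimality it contains a member of $\F_3$, which must use the new edge. Each component of $G-L$ meets at least two legs, so $G_{ij}$ is connected. The end of the third leg has degree at most $2$ in $G_{ij}$, so $G_{ij}$ has no cubic subgraph. The member in question is therefore $\wh T$.

Let $T$ be a copy of $\wh T$ in $\wh G_{12}$, let $y$ be its vertex of degree $2$, and let $e=x_1x_2$.

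\medskip\noindent\textbf{Case 1.} $x_3\notin V(T)$.

By symmetry assume $x_1\ne y$. Then $x_1$ has three neighbors in $T$, so it is not adjacent to $x_3$. Let $T'$ be a copy of $\wh T$ in $\wh G_{13}$. The edges of $G_{13}$ leaving $V(T)$ are $x_1x_3$ and at most one edge at $y$, so they include an edge cut of $T'$. The only cut of $\wh T$ with at most two edges is the pair of edges at its vertex of degree $2$, and every other vertex of $\wh T$ lies on a triangle. Since the two cut edges have distinct ends $x_1,y$ in $V(T)$, the vertex of degree $2$ in $T'$ is the only vertex of $T'$ outside $V(T)$. Hence $y$ lies on a triangle of $G_{13}[V(T)]=T-e$, which is false.

\medskip\noindent\textbf{Case 2.} $x_3\in V(T)$.

As $x_3$ has degree at most $2$ in $G_{12}$, we have $x_3=y$ and $\wh G_{12}=T$. Switch inside $V(T)=\{a,b,g,h,y\}$ so that $ya$ is positive and the other edges $gh,ag,ah,bg,bh,yb$ are negative. The cycle $x_1v_1v_2x_2$ remains positive, so the legs $v_1x_1$ and $v_2x_2$ have equal signs if $e$ is negative and opposite signs if $e$ is positive. Switching $L$ reverses all three legs. Up to switching, $T$ has the symmetries $g\leftrightarrow h$ and $a\leftrightarrow b$, which leaves three possibilities.
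\begin{itemize}
\item $e=gh$. We may take the legs at $g,h$ positive. The coloring $(a,b,g,h,y)=(0,1,3,4,5)$ of $T-e$ gives $\{c_1,c_2\}=\{3,4\}$ and $c_3\in\{5,2\}$, contrary to \eqref{eq:close}.
\item $e=ag$. We may take the legs at $a,g$ positive. If the leg at $y$ is negative, the coloring $(a,b,g,h,y)=(0,4,0,2,0)$ contradicts \eqref{eq:close}. If it is positive, switching $\{b,g,h\}$ shows that $\wh G\cong\wh N_2$.
\item $e=ya$. We may take the two legs at $y$ positive, and then the leg at $a$ is negative. Switching $b$ shows that $\wh G\cong\wh N_1$.
\end{itemize}
Each possibility is a contradiction.
\end{proof}

\section{Structural properties for odd $\Delta\ge5$}

In this section and the next, $\Delta=2k+1$ with $k\ge2$, and $\wh G$ is a connected signed graph of maximum degree at most $\Delta$ that contains no member of $\F_\Delta$.

Given a minimum signature, a \emph{component} will mean a component of the spanning subgraph formed by the negative edges. We identify it with its vertex set. It is \emph{bad} if it is $K_{k+1}$, or if $k=2$ and it is an odd cycle. Otherwise it is \emph{good}, and then it is $k$-colorable by Brooks' theorem. All vertices of a bad component are full.

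A copy of $K_4$ in $G$ is \emph{twisted} if its negative edges form a path of length $3$. Such a copy lies in one component, and each of its vertices has a positive neighbor in the copy. A minimum signature is \emph{optimal} if it has as few bad components as possible and, subject to this, as few twisted copies of $K_4$ as possible.

An edge between two different bad components is called a \emph{contact}. It is necessarily positive. By Lemma~\ref{lem:full}(b),
\begin{equation}\label{eq:own}
\text{an end of a contact has no positive neighbor in its own component.}
\end{equation}

\begin{lemma}\label{lem:contact}
Let $\sigma$ be optimal, and let $uv$ be a contact between the components $C\ni u$ and $D\ni v$. Let $\sigma'$ be obtained by switching $\{u,v\}$. Then $\sigma'$ is optimal. Its bad components are those of $\sigma$ other than $C$ and $D$, together with two distinct components $C_u\ni u$ and $C_v\ni v$. Moreover, with $N^+(u)$ taken in $\sigma$, one of the following holds.
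\begin{itemize}
\item[(i)] $N^+(u)=D$ and $C_u=D-v+u$.
\item[(ii)] $N^+(u)-v$ lies in a good component $A$ of $\sigma$, and $C_u=A+u$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:full}(a), $\sigma'$ is minimum and $|N^+(u)|=k+1$. The graph $F$ of negative edges on $V(G)\setminus\{u,v\}$ is the same for both signatures. Its components are $C-u$, $D-v$ and the components of $\sigma$ other than $C,D$. Bad components are $k$-regular and no vertex is on more than $k$ negative edges, so the two signatures have the same bad components avoiding $\{u,v\}$. As $\sigma$ is optimal, $u$ and $v$ lie in distinct bad components of $\sigma'$. So $uv$ is a contact for both signatures. By \eqref{eq:own}, neither has a twisted $K_4$ through $u$ or $v$. Hence $\sigma'$ is optimal.

The graph $C_u-u$ is a $K_k$ or a path. It is thus a component of $F$, and it contains $N^+(u)-v$. By \eqref{eq:own} it is not $C-u$. If it is $D-v$, then by Lemma~\ref{lem:full}(b) the set $N^+(u)$ is an all-negative $K_{k+1}$ in $D$, and (i) holds. Otherwise (ii) holds.
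\end{proof}

For an optimal signature, a vertex $u$ of a bad component is \emph{blocked} if $N^+(u)$ is a bad component. The other vertices of bad components are \emph{free}. By Lemma~\ref{lem:contact}, a free vertex is on at most one contact. The contacts with two free ends therefore form a matching, which we denote by $M$.

In each bad component we shall give the two extreme colors to free vertices. The following two configurations could prevent this.

\begin{definition}
A \emph{defect} is a bad component with at least two blocked vertices, or a necklace. A \emph{necklace} is the union of $t\ge2$ bad components $B_i$, $i\in\Z_t$, where each $B_i$ is a triangle with one blocked vertex and two free vertices $x_i,y_i$, and $y_ix_{i+1}\in M$ for all $i$.
\end{definition}

Necklaces occur only for $k=2$. Distinct defects are disjoint, and each has at least two blocked vertices.

\begin{lemma}\label{lem:blocked}
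Let $\sigma$ be optimal, let $u$ be a blocked vertex of a component $C$, and let $D=N^+(u)$.
\begin{itemize}
\item[(a)] $D$ lies in no defect.
\item[(b)] If $C$ lies in a defect, then all vertices of $D$ are free, and no edge joins $C-u$ to $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertex of $D$ has a contact with $u$. So the free vertices of $D$ are not covered by $M$, and every blocked $v\in D$ has $N^+(v)=C$. Suppose that $D$ has two blocked vertices. Then every vertex of $C$ has two contacts with $D$, so it is blocked and adjacent to all of $D$. Switching $D$ now exhibits $(K_{2k+2},-)$, a contradiction. This proves (a).

If some $v\in D$ is blocked, then (a) applied to $v$ shows that $C$ lies in no defect. An edge from $C-u$ to a vertex $v\in D$ would be a second contact at $v$, making $v$ blocked. This proves (b).
\end{proof}

Call a signature \emph{best} if it is optimal and, subject to this, has as few defects as possible. Our aim is to show that it has none. We first show that a defect can be moved.

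\begin{lemma}\label{lem:shift}
Let $\sigma$ be best, and let $u$ be a blocked vertex in a defect. Let $C$ be the component of $u$, let $D=N^+(u)$ and $L=D+u$. For any $v\in D$, the signature $\sigma'$ obtained by switching $\{u,v\}$ has the following properties.
\begin{itemize}
\item[(a)] $L-v$ is a bad component and $C-u$ is a good component. The bad components of $\sigma$ other than $C,D$ remain bad components, with the same blocked vertices.
\item[(b)] If a vertex of one of these other bad components has two neighbors in a good component $A$ of $\sigma$, then $A$ is a good component of $\sigma'$.
\item[(c)] $\sigma'$ is best, and $v$ is a blocked vertex in a defect of $\sigma'$, with $N^+(v)=L-v$.
\end{itemize}
Moreover, $L$ is disjoint from every other clique of order $k+2$ in $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocked}(b), $v$ is free in $\sigma$. Lemma~\ref{lem:contact} thus gives $C_u=L-v$ and $C_v=A_v+v$, where $A_v$ is a good component of $\sigma$. Hence $C-u$, and all good components of $\sigma$ other than $A_v$, are good components of $\sigma'$. In $\sigma'$ we have $N^+(v)=L-v$, so $v$ is blocked.

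Let $x$ lie in a bad component of $\sigma$ other than $C,D$. All contacts of $\sigma$ at $u$ or $v$ lie inside $L$, so $x$ is adjacent to neither $u$ nor $v$. Thus $N^+(x)$ does not change, and it is none of $C,D,C_u,C_v$. So $x$ is blocked in $\sigma'$ exactly when it is blocked in $\sigma$, which completes (a). If $x$ had two neighbors in $A_v$, it would have two contacts with $C_v$ in $\sigma'$, forcing $N^+(x)=C_v$. This proves (b).

By Lemma~\ref{lem:blocked}(a), $L-v$ lies in no defect of $\sigma'$. By (a), each defect of $\sigma'$ that does not contain $C_v$ is then a defect of $\sigma$ that does not contain $u$. As $\sigma$ is best, $C_v$ lies in a defect and the two signatures have equally many defects. This proves (c).

By Lemma~\ref{lem:blocked}(b), no neighbor of $u$ outside $L$ has a second neighbor in $L$. By (c), the same applies to $v$, which was an arbitrary vertex of $D$. So no vertex outside $L$ has two neighbors in $L$. Another clique of order $k+2$ meeting $L$ would therefore meet it in exactly one vertex, and that vertex would have degree at least $2k+2$.
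\end{proof}

\begin{lemma}\label{lem:nodefect}
A best signature has no defect.
\end{lemma}

\begin{proof}
Suppose that $\sigma_0$ is best and has a defect $\DD_0$, with a blocked vertex $u_0$. We construct an infinite sequence of best signatures by Lemma~\ref{lem:shift}. At \emph{step $i$}, let $L_i=N^+(u_i)+u_i$ in $\sigma_i$, choose $v_i\in L_i-u_i$, and switch $\{u_i,v_i\}$ to obtain $\sigma_{i+1}$. Let $\DD_{i+1}$ be the defect of $\sigma_{i+1}$ containing $v_i$, and let $u_{i+1}\ne v_i$ be a blocked vertex of $\DD_{i+1}$.

Choose $i<j$ with $L_i=L_j$ and $j-i$ minimum, and renumber so that $i=0$. By Lemma~\ref{lem:shift}, the cliques $L_0,\dots,L_{j-1}$ are pairwise disjoint. So $\sigma_1$ and $\sigma_j$ agree on $L_0$. The only vertex of $L_0$ on no negative edge inside $L_0$ is $v_0$ in $\sigma_1$, and is $u_j$ in $\sigma_j$. Hence $u_j=v_0$. It follows that $j\ge2$ and that $\DD_j$ meets $\DD_1-u_1$. Let $\ell\in\{2,\dots,j\}$ be the least index for which $\DD_\ell$ meets $\DD_1-u_1$.

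Let $C$ be the component of $u_1$ in $\sigma_1$. In $\sigma_2$, the vertex $u_1$ lies in the bad component $L_1-v_1$ and has $k\ge2$ neighbors in the good component $C-u_1$. Steps $2,\dots,\ell-1$ switch no vertex of $L_1$. By Lemma~\ref{lem:shift}(a) and (b), $C-u_1$ is still a good component in $\sigma_\ell$, so it is disjoint from $\DD_\ell$. Therefore $\DD_1$ is a necklace, and $\DD_\ell$ meets one of its triangles other than $C$.

Let $B\ne C$ be a triangle of $\DD_1$. Each step $i$ with $1\le i<\ell$ leaves $B$ a bad component with the same blocked vertex. Indeed, $u_i\notin B$ by the choice of $C$ and $\ell$, and $B\ne L_i-u_i$ because $L_i-u_i$ has no blocked vertex in $\sigma_i$. So Lemma~\ref{lem:shift}(a) applies. In particular, the edges of $M$ between these triangles stay in $M$. It follows that $\DD_\ell$ is a necklace containing all of them.

Take an edge $xy$ of $M$ in $\sigma_1$ with $x\in C-u_1$ and $y$ in such a triangle $B$. By Lemma~\ref{lem:contact}(ii), the other two positive neighbors of $y$ lie in one good component $A$ of $\sigma_1$. By Lemma~\ref{lem:shift}(b), $A$ is still a good component in $\sigma_\ell$. Thus in $\sigma_\ell$ all neighbors of $y$ outside $B$ lie in good components, and $y$ is on no contact. This is impossible for a vertex of the necklace $\DD_\ell$.
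\end{proof}

For $k=2$ we must also control the chords of bad cycles, which are positive edges. This is where $\wh K_6$ appears.

\begin{lemma}\label{lem:five}
Let $k=2$ and let $\sigma$ be optimal. Suppose that $C=v_0v_1v_2v_3v_4$ is a bad component with chords $v_1v_3$, $v_1v_4$ and $v_2v_4$. Then $v_0$ is free, and $C$ does not have all five chords.
\end{lemma}

\begin{proof}
Switch $\{v_1,v_3\}$ to obtain $\sigma'$, which is minimum by Lemma~\ref{lem:full}(a). Every bad component of $\sigma'$ avoiding $\{v_1,v_3\}$ is a bad component of $\sigma$ other than $C$. In $\sigma'$ the edges $v_0v_4$ and $v_4v_1$ are negative, and $v_2$ is on no negative edge. By Lemma~\ref{lem:full}, $v_1$ has exactly one neighbor $w_1\notin C$, and $w_1$ is not full in $\sigma$.

Suppose that $v_0$ is blocked in $\sigma$. Then it is adjacent to none of $v_2,v_3,w_1$. In $\sigma'$ it is on just one negative edge, so the component containing $v_0,v_4,v_1$ is good. As $\sigma$ is optimal, the component of $v_3$ is bad and the two signatures have equally many bad components. In $\sigma'$, the positive neighbors $v_1,v_2,v_4$ of $v_3$ lie outside its component, so no twisted $K_4$ contains $v_3$. A twisted $K_4$ containing $v_1$ would avoid $v_2$ and $v_3$, so it would be $\{v_1,v_0,v_4,w_1\}$, which is not a clique. But $\{v_1,v_2,v_3,v_4\}$ is twisted in $\sigma$. So $\sigma'$ has fewer twisted copies of $K_4$, a contradiction.

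Now suppose that $C$ has all five chords. Each $v_i$ has exactly one neighbor $w_i\notin C$. These are not all equal, since $\wh G$ does not contain $\wh K_6$. We may thus assume that $C$ was labelled so that $w_0\ne w_1$. In $\sigma'$ all edges of the path $v_1v_4v_0v_3$ are negative, so $v_1$ and $v_3$ lie in one component. Hence $\sigma'$ has no more bad components than $\sigma$.

In $\sigma$, all five $4$-subsets of $C$ are twisted and meet $\{v_1,v_3\}$. In $\sigma'$, a twisted $K_4$ meeting $\{v_1,v_3\}$ avoids $v_2$. It is either $\{v_0,v_1,v_3,v_4\}$ or consists of three of these vertices and a common neighbor outside $C$. As $w_0\ne w_1$, there is at most one of the second kind. Again $\sigma'$ has fewer twisted copies of $K_4$, a contradiction.
\end{proof}

\section{The coloring}

Fix a best signature. By Lemma~\ref{lem:nodefect}, each bad component has at most one blocked vertex and there is no necklace. Two free vertices of a bad component $C$ form an \emph{admissible pair} if $C$ is complete, or if $C$ is a cycle of length at least $5$ and the two vertices are at distance $2$ along $C$ and nonadjacent in $G$. In particular, an admissible pair is never a positive edge.

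\begin{lemma}\label{lem:pairs}
Every bad component $C$ has an admissible pair and satisfies one of the following.
\begin{itemize}
\item[(1)] Some admissible pair of $C$ has a vertex not covered by $M$.
\item[(2)] Every admissible pair of $C$ shares a vertex with another one.
\item[(3)] $C$ is a triangle with exactly one blocked vertex.
\end{itemize}
\end{lemma}

\begin{proof}
If $C$ is complete, then (3) holds, or $C$ has at least three free vertices and (2) holds. So let $k=2$ and let $C$ be a cycle of odd length $n\ge5$. The pairs at distance $2$ along $C$ form another $n$-cycle $C^*$. If no edge of $C^*$ is a chord of $C$, the admissible pairs form a cycle or a path on at least four vertices, and (2) holds.

Suppose that some edge of $C^*$ is a chord. If two consecutive edges of $C^*$ are chords, then Lemma~\ref{lem:full}(b) forces $n=5$. So by Lemma~\ref{lem:five}, not all edges of $C^*$ are chords. Take a maximal path of chords in $C^*$, with ends $a$ and $a'$. Let $ab$ and $a'b'$ be the edges of $C^*$ that follow it at its two ends. By \eqref{eq:own}, the vertices $a$ and $a'$ are on no contact, so they are free and not covered by $M$. If $b$ or $b'$ is free, then (1) holds. Otherwise $b=b'$ is the blocked vertex of $C$, and the path has $n-2\ge3$ edges. Then $n=5$, and we contradict Lemma~\ref{lem:five} with $v_0=b$.
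\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta\ge4$]
We may assume that $\wh G$ is connected. Even $\Delta$ is covered by Theorem~\ref{thm:even}, so let $\Delta=2k+1$ and keep the notation above.

Choose one admissible pair in each bad component. Let $H$ be the graph whose edges are the chosen pairs and the edges of $M$. It is the union of two matchings, so it consists of paths and alternating cycles. Make the choice so that $H$ has as few cycles as possible.

We claim that $H$ has no cycle. Otherwise, as there is no necklace, a cycle uses the chosen pair $xy$ of a component $C$ that satisfies (1) or (2) of Lemma~\ref{lem:pairs}. In case (1), replace $xy$ by a pair with a vertex not covered by $M$. The new pair lies on no cycle. In case (2), we may assume that $xz$ is admissible for some $z\ne y$. Deleting $xy$ turns the cycle into a path, which is a connected component of $H-xy$ and does not contain $z$. So after replacing $xy$ by $xz$, the new pair again lies on no cycle. In both cases the number of cycles drops, which proves the claim.

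We can therefore give the vertices of the chosen pairs the colors $0$ and $2k$ so that each chosen pair gets both colors, and any two of these vertices joined by an edge of $M$ get the same color. Color the remaining vertices as follows.
\begin{itemize}
\item In a bad $K_{k+1}$, give the other $k-1$ vertices the colors $2,4,\dots,2k-2$.
\item In a bad cycle of length at least $5$, where $k=2$, give the color $2$ to the vertex between the two chosen vertices. The rest of the cycle is a path with an even number of vertices. Color it $3,1,\dots,3,1$, starting next to the vertex of color $0$.
\item Color each good component properly with the $k$ colors $1,3,\dots,2k-1$.
\end{itemize}
All colors lie in $\{0,1,\dots,2k\}\subseteq\Z_{4k+2}$, and the ends of each negative edge differ by at least $2$. The ends of a positive edge differ by at most $2k-1$ unless their colors are $0$ and $2k$. In that case both ends belong to chosen pairs, and these pairs are different because an admissible pair is not a positive edge. The edge is then a contact with two free ends. So it belongs to $M$ and its ends have the same color, a contradiction.

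We have obtained a $(4k+2,2)$-coloring, so $\chi_c(\wh G)\le2k+1$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} lists the $\Delta$-critical signed graphs of maximum degree at most $\Delta$ for every $\Delta\ge3$. The bound in Brooks' theorem thus holds for both parities, and sporadic exceptions occur only for $\Delta=3$ and $\Delta=5$. We do not know whether, for odd $\Delta\ge5$, the theorem remains true when the maximum degree is replaced by the maximum average degree. For $\Delta=3$ it does not, by the examples in \cite{BHNSW24}.

Naserasr and Zhou \cite{NZ25} derived Theorem~\ref{thm:NZ} from a density bound: a $\frac{10}{3}$-critical signed graph on $n$ vertices, other than $(K_4,-)$, has at least $\frac{3n+1}{2}$ edges. Our method uses the maximum degree and does not recover that bound. They asked for the best such bound, and gave critical examples whose edge density tends to $\frac{84}{47}$. We close with sparser examples.

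In a $(10,3)$-coloring of $\wh T$, the attached triangle does not fit in an arc of length less than $6$. So $x$ and $y$ are at distance exactly $2$, and their colors have the same parity. If $y$ is switched, the parities are opposite. Arrange $t\ge3$ copies of $\wh T$ cyclically, exactly one of them switched at $y$, and identify the vertex $y$ of each copy with the vertex $x$ of the next. By parity, the result has no $(10,3)$-coloring.

A $\frac{10}{3}$-critical subgraph of it is $2$-connected and does not lie in one copy, so it passes through all $t$ identified vertices. A subgraph of $\wh T$ on $m$ vertices has at most $\frac74(m-1)$ edges. Summing over the copies shows that there are $\frac{10}{3}$-critical signed graphs of arbitrarily large order $n$ with at most $\frac74n$ edges. Whether $\frac74$ is the least asymptotic density remains open.

\end{document}
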